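\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[plainpages]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ul}{U_{\mathfrak l}}
\newcommand{\oP}{\overline P}
\newcommand{\oR}{\overline R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\St}{St}

\title[Quantum generalized Imaginary Verma modules]
{Generalized Imaginary Verma modules for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

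\begin{abstract}
We study parabolic induction for an untwisted quantum affine algebra from a
Levi subalgebra containing the quantum Heisenberg algebra. For nonzero central
charge we prove that induction preserves the lattice of submodules, and hence
irreducibility, with no condition on the inducing module. For central charge
zero we give a necessary and sufficient condition for irreducibility in terms
of $L$-operators. The proofs use the poles of $R$-matrices in place of the
classical limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An affine Kac--Moody algebra has parabolic subalgebras whose Levi factor is
infinite-dimensional and contains the Heisenberg subalgebra. The modules induced
from them are called generalized Imaginary Verma modules. They originate in the
nonstandard Borel subalgebras of \cite{JK}, and they are a basic source of
irreducible modules with infinite weight multiplicities.

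Their main feature is that induction tends to preserve irreducibility when the
central charge is nonzero. This was shown for Imaginary Verma modules in
\cite{Fu} and for wider classes in \cite{BBFK}, \cite{FK}. Guerrini, Kashuba,
Morales, de Oliveira and Santos \cite{GKMOS} proved it for all irreducible weight
modules over the Heisenberg subalgebra and, for a general Levi factor, for all
irreducible tensor modules. The latter are tensor products of a module over the
affine part of the Levi factor and a module over the complementary Heisenberg
algebra.

Less is known for quantum affine algebras. Quantum Imaginary Verma and Verma type
modules were studied in \cite{CFKM}, \cite{FGM}, \cite{AFM}, and modules induced
from the quantum Heisenberg algebra in \cite{FHW}. The usual method is to choose
an integral form and pass to $q=1$, which requires the inducing module to have a
classical limit. Futorny and Tantubay \cite{FT} conjectured the irreducibility of
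the modules induced from irreducible Whittaker modules over the quantum
Heisenberg algebra. They proved it when the derivation acts semisimply, and in
type $A_1^{(1)}$. In this paper we treat every such Levi subalgebra, every
inducing module and every central charge.

Let $U$ be the untwisted quantum affine algebra of a simple Lie algebra
$\mathfrak g$, with $q$ transcendental. Let $I$ be the set of nodes of
$\mathfrak g$ and let $J\subset I$. The Levi subalgebra $\Ul$ is generated by the
whole quantum Heisenberg algebra, the Cartan elements and the Drinfeld generators
$x^\pm_{j,r}$ with $j\in J$. Parabolic induction sends a $\Ul$-module $V$ to a
$U$-module $M(V)$. We say that $V$ has \emph{central charge} $\gamma$ if the
canonical central element $C$ acts by the scalar $\gamma$. The value $\gamma=q^a$
corresponds to the classical central charge $a$, and we refer to the case
$\gamma^2=1$ as central charge zero. Our first main result is the following.

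\begin{theorem}\label{thm-1}
Let $\gamma^2\neq1$ and let $V$ be any $\Ul$-module of central charge $\gamma$.
Then $V'\mapsto M(V')$ is a bijection from the submodules of $V$ to the
submodules of $M(V)$. The functor $M$ is fully faithful on modules of central
charge $\gamma$, and it preserves irreducibility.
\end{theorem}

The module $V$ need not be a weight module, a tensor module or a deformation of a
classical module. The statement also holds with the derivation adjoined
(Corollary \ref{cor-final}). The case $J=\emptyset$ gives the irreducibility
conjectured in \cite{FT} in all untwisted types.

At central charge zero the induced module can be reducible. For $i\notin J$ let
$E_i$ be the finite-dimensional $\Ul$-module whose loop module is the quantum
analogue of the $i$-th component of the first layer of the opposite radical. The
universal $R$-matrix gives two operators $L^+$ and $L^-$ on
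$V\otimes E_i[z^{\pm1}]$. Our second main result is the following criterion.

\begin{theorem}\label{thm-2}
Let $\gamma^2=1$ and let $V$ be an irreducible $\Ul$-module of central charge
$\gamma$. Then $M(V)$ is irreducible if and only if $L^+-L^-$ is injective on
$V\otimes E_i[z^{\pm1}]$ for every $i\notin J$.
\end{theorem}

As an application, every irreducible highest $\ell$-weight module is induced from
a module with finite weight multiplicities (Corollary \ref{cor-hw}).

Both theorems start from a reduction to degree one: a singular vector of positive
degree gives a subspace of $V\otimes E_i(z)$ on which $L^+$ and $L^-$ are rational
and have the same image. The main work is to exclude such a subspace when
$\gamma^2\ne1$. We show that it would force an $R$-matrix to be regular on a
certain subspace, although the scalar factor of this $R$-matrix has poles. This
produces a similar subspace for a lower composition factor of a tensor square. We
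then iterate. The total possible loss of highest weight is bounded, while the
poles force losses that add up like the harmonic series. Twisted types and
algebraic values of $q$ are not considered here.

\section{Parabolic subalgebras and $L$-operators}

\subsection{Quantum affine algebras}

The ground field $\kk$ is algebraically closed of characteristic zero, and
$q\in\kk$ is transcendental over $\mathbb Q$. Let $\alpha_k$, $k\in I$, be the
simple roots of $\mathfrak g$, $Q$ the root lattice and $(a_{kl})$ the Cartan
matrix. Put $b_{kl}=(\alpha_k,\alpha_l)$, where short roots have square length
$2$, and $q_k=q^{b_{kk}/2}$. The algebra $U$, taken without the derivation, has
Chevalley generators $e_k,f_k,K_k^{\pm1}$ ($k\in I\cup\{0\}$) and coproduct
$$\Delta(e_k)=e_k\otimes1+K_k\otimes e_k,\qquad
\Delta(f_k)=f_k\otimes K_k^{-1}+1\otimes f_k,\qquad \Delta(K_k)=K_k\otimes K_k.$$
It also has Drinfeld generators $x^\pm_{k,r}$, $h_{k,r}$, $K_k^{\pm1}$
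($k\in I$) and $C^{\pm1}$, where $r$ is the \emph{loop degree},
$x^+_{k,0}=e_k$ and $x^-_{k,0}=f_k$ \cite{Be}, \cite{Da2}. We use the
normalization in which $h_{k,r}$ is a polynomial in the $e$'s for $r>0$ and in the
$f$'s for $r<0$. Set
$$x_k^+(z)=\sum_r x^+_{k,r}z^{-r},\qquad
\psi_k^\pm(z)=K_k^{\pm1}\exp\Big(\pm(q_k-q_k^{-1})\sum_{r>0}h_{k,\pm r}z^{\mp r}\Big).$$
The defining relations include
\begin{gather}
[h_{k,r},x^\pm_{l,s}]=\pm\frac{[ra_{kl}]_{q_k}}{r}C^{(r\mp|r|)/2}x^\pm_{l,r+s},\qquad
[h_{k,r},h_{l,s}]=\delta_{r,-s}\frac{[ra_{kl}]_{q_k}}{r}\,\frac{C^r-C^{-r}}{q_l-q_l^{-1}},
\label{eq-h}\\
(q_k-q_k^{-1})[x_k^+(z),x^-_{l,s}]=
\delta_{kl}\big((C^{-1}z)^s\psi_k^+(z)-(Cz)^s\psi_k^-(Cz)\big).\label{eq-xx}
\end{gather}

Let $U^\pm$ be generated by the $x^\pm_{k,r}$, and $U^0$ by the remaining Drinfeld
generators. Then $U=U^-\otimes U^0\otimes U^+$. Put $\dot U^\pm=U^\pm[C^{\pm1}]$.
A subscript $\beta\in Q$ denotes a weight space. We use the known estimate
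(\cite[Proposition 7.1]{Da})
\begin{equation}\label{eq-Dh}
\Delta(h_{l,r})\in h_{l,r}\otimes C^{\min(r,0)}+C^{\max(r,0)}\otimes h_{l,r}
+\sum_{\beta>0}U^-_{-\beta}U^0\otimes U^0U^+_\beta,
\end{equation}
in which, for $r=\pm1$, the last sum can be replaced by
$\sum_{\beta>0}\dot U^-_{-\beta}\otimes\dot U^+_\beta$. Commuting
$\Delta(h_{l,\pm1})$ repeatedly with $\Delta(f_l)$ gives
\begin{equation}\label{eq-Dx}
\Delta(x^-_{l,r})\in1\otimes x^-_{l,r}
+\sum_{\beta\ge\alpha_l}\dot U^-_{-\beta}\otimes U_{\beta-\alpha_l}.
\end{equation}

\subsection{Parabolic subalgebras}

Fix $J\subset I$. From now on $j$ denotes an element of $J$ and $i$ an element of
$I\setminus J$. Let $U_J^\pm$ be generated by the $x^\pm_{j,r}$, and $U_J$ by all
Drinfeld generators with index in $J$ together with $C^{\pm1}$. Put
$$\Ul=U_J^-U^0U_J^+,\qquad P=U_J^-U^0U^+,\qquad \oP=U^-U^0U_J^+.$$
Define the \emph{degree} on $U$ by $\deg x^\mp_{i,r}=\pm1$ and $\deg\Ul=0$. Then
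$P=\bigoplus_{n\le0}P_n$, $\oP=\bigoplus_{n\ge0}\oP_n$ and $P_0=\oP_0=\Ul$. A
$\Ul$-module $V$ becomes a $P$-module with $P_{<0}V=0$, and we set
$$M(V)=U\otimes_PV=\oP\otimes_{\Ul}V=U^-\otimes_{U_J^-}V=\bigoplus_{n\ge0}M_n(V).$$
A vector is \emph{singular} if it is killed by $P_{<0}$. The singular vectors form
the largest $\Ul$-submodule killed by all $x^+_{i,r}$. Below, a \emph{module} is a
$\Ul$-module unless stated otherwise.

By \eqref{eq-Dh} and \eqref{eq-Dx} we have $\Delta(\oP)\subset\oP\otimes U$ and
$\Delta(\Ul)\subset\bigoplus_{n\ge0}\oP_n\otimes P_{-n}$. The component $n=0$ is a
coproduct $\Delta_J$ on $\Ul$, which we use for all tensor products of modules. If
$X,Y$ are $U$-modules graded in nonnegative degrees, then
$(X\otimes Y)_0=X_0\otimes Y_0$ as modules. The case $r=\pm1$ of \eqref{eq-Dh}
shows that $\Delta_J(U_J)\subset U_J\otimes U_J$.

Let $E$ be a finite-dimensional module of central charge $1$. In the loop modules
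$E[z^{\pm1}]$ and $E(z)$, an element of loop degree $r$ acts as it does on $E$,
multiplied by $z^r$. The same rule defines the action on spaces of formal series.

\begin{lemma}\label{lem-supp}
Let $X$ be a submodule of $W\otimes E(z)$ or of $(E\otimes W)[[z^{\pm1}]]$. The
smallest subspace of $E$ containing the $E$-components of all elements of $X$ is a
submodule of $E$.
\end{lemma}

\begin{proof}
Consider the first case, and let $Z=\{\xi\in E^*\mid(1\otimes\xi)X=0\}$. This space
is preserved by the $K_l$. Let $a\in U$ be a homogeneous polynomial in the $e$'s,
or in the $f$'s, of degree zero. It acts on the degree zero parts of induced
modules. We have $\Delta(a)=K\otimes a+\sum a'\otimes a''$, where $K$ is an
invertible Cartan element and the $a''$ are, up to Cartan factors, shorter
polynomials of the same kind. Only the terms of degree zero in both factors
contribute. Induction on the length gives $Za\subset Z$. The elements $e_j$, $f_j$
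and $h_{l,r}$ are of this form, and together with the Cartan elements they
generate $\Ul$. The second case is symmetric.
\end{proof}

\subsection{Finite-dimensional modules}

Let $\bn=(n_k)_{k\in I}$, where $n_k(t)=\sum_sn_{k,s}t^s$ is a Laurent polynomial
with coefficients in $\ZZ_{\ge0}$. Put $|\bn|=\sum n_{k,s}$ and
$\|\bn\|=\max n_{k,s}$. We identify $\bn$ with the $\ell$-weight
\begin{equation}\label{eq-lw}
\psi_l^\pm(u)\mapsto\prod_{k,s}
\Big(\frac{u-q^{b_{kl}+s}}{q^{b_{kl}}u-q^s}\Big)^{n_{k,s}},
\end{equation}
which is $\prod A_{k,q^s}^{-n_{k,s}}$ in the notation of \cite{FR}. Let $\be_i$ be
the element with $n_i=1$ and all other components zero. Denote by $E(\bn)$ the
irreducible module of central charge $1$ and highest $\ell$-weight $\bn$, and by
$\omega$ its highest vector. We use this notation only when $E(\bn)$ is
finite-dimensional. Setting $z=q^s$ in its loop module gives $E(t^s\bn)$. The
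\emph{depth} of a weight is the height of its difference from the highest weight.

Multiplying the $\psi_i^\pm(z)$, $i\notin J$, by scalar series with mutually
inverse constant terms defines an automorphism of $\Ul$ that fixes $U_J$. Up to
such a \emph{twist}, $E=E(\bn)$ is the degree zero part of an irreducible
finite-dimensional $U$-module $\widetilde E$. The Drinfeld polynomials of
$\widetilde E$ are those of $E$ for $j\in J$, and are trivial for $i\notin J$. We
use the following standard facts; see \cite{FR}, \cite[\S\S1, 4, 6]{FM} and
\cite[\S9]{Ka}.
\begin{enumerate}
\item[(F1)] The $\ell$-weights of $E(\bn)$ of depth $p$ have the form $\bn+\bd$,
where $\bd$ has nonnegative coefficients, is supported on $J$, and $|\bd|=p$. The
$\ell$-weights of a tensor product are the sums of those of its factors.
\item[(F2)] $\widetilde E$ is a subquotient of a tensor product, in any order, of
fundamental modules with spectral parameters $q^s$, and this product has the same
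highest weight. By \eqref{eq-lw}, each $s$ occurs at most $c_0\|\bn\|$ times, where
$c_0$ depends only on $\mathfrak g$.
\item[(F3)] The $U$-module $\widetilde E(z)\otimes\widetilde E'(x)$ is absolutely
irreducible over $\kk(z,x)$. It has a unique isomorphism $\oR(x/z)$ onto
$\widetilde E'(x)\otimes\widetilde E(z)$ that interchanges the highest vectors, and
$\oR$ is proportional to the action of the universal $R$-matrix. For fundamental
modules with parameter $1$, the poles of $\oR^{\pm1}$ lie in a finite subset of
$q^\ZZ$.
\end{enumerate}

\subsection{$L$-operators}

We adapt the $L$-operators of \cite{RS} to $\Ul$. Let $V$ be any module, and let
$E$ be a finite-dimensional module of central charge $1$ with weights in $Q$. Apply
the braiding of \cite[32.1.5]{Lu} to the degree zero parts of $M(V)$ and
$M(E[z^{\pm1}])$. In each loop degree only finitely many components of the
quasi-$R$-matrix contribute. The Cartan part of the braiding acts on $V$ by
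monomials in $K_l^{\pm1}$ and $C^{\pm1}$, so $V$ need not be a weight module. The
braiding and the inverse of the opposite braiding give isomorphisms of modules
$$L^\pm=L^\pm_{V,E}\colon(V\otimes E)((z^{\mp1}))\longrightarrow(E\otimes V)((z^{\mp1})).$$
They are natural in $V$ and $E$ and have the following properties.
\begin{enumerate}
\item[(L1)] Up to the flip, $L^\pm$ is the substitution $z\mapsto C^{\mp1}z$
followed by an invertible power series in $z^{\mp1}$ with coefficients in
$\Ul\otimes\operatorname{End}E$.
\item[(L2)] $L^\pm_{V\otimes W,E}=(L^\pm_{V,E}\otimes1)(1\otimes L^\pm_{W,E})$ and
$L^\pm_{V,E\otimes E'}=(1\otimes L^\pm_{V,E'})(L^\pm_{V,E}\otimes1)$. In the second
formula $E$ and $E'$ carry separate variables, which are identified at the end.
\item[(L3)] Let $E$ have highest $\ell$-weight $\bn$, and let
$\tau\colon E\otimes V\to V$ take the coefficient of $\omega$. Then
$$\tau L^+(v\otimes\omega)=\prod_{k,s}\psi_k^+(q^sz)^{n_{k,s}}v,\qquad
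\tau L^-(v\otimes\omega)=\prod_{k,s}\psi_k^-(q^sCz)^{n_{k,s}}v.$$
\end{enumerate}
Here (L2) is the hexagon identity. Property (L3) comes from the product formula for
the universal $R$-matrix \cite{TK}, \cite{Da}: only the imaginary factor
contributes to this matrix coefficient, as in \cite[\S3.3]{FR}. The coefficient is
therefore a Cartan element times the exponential of a linear form in the $h_{k,r}$.
That form is determined by \eqref{eq-h} and \eqref{eq-Dh}, because $L^\pm$ commutes
with the $h_{l,r}$.

For $E$ of highest $\ell$-weight, \eqref{eq-Dx} has two further consequences. The
map $\tau$ commutes with $U_J^-$, and $V\otimes E[z^{\pm1}]$ is generated over
$U_J^-$ by the vectors $v\otimes z^s\omega$.

\begin{lemma}\label{lem-R}
Let $E=E(\bn)$ and $E'=E(\bn')$. The operators $L^\pm_{E(z),E'}$ in the variable
$x$ are the two expansions of one isomorphism
$R=\zeta(x/z)\oR(x/z)\colon E(z)\otimes E'(x)\to E'(x)\otimes E(z)$. The scalar
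function $\zeta$ is rational, with zeros and poles in $q^\ZZ$. Its order at $q^s$
is the coefficient of $t^s$ in
\begin{equation}\label{eq-Phi}
\sum_{k,l\in I}n_k(t)\,(t^{b_{kl}}-t^{-b_{kl}})\,n'_l(t^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
By (F3), the degree zero part of $\widetilde E(z)\otimes\widetilde E'(x)$ is
absolutely irreducible over $\Ul$. It is so over $U_J$ as well. Indeed, for $C=1$
the algebra $\Ul$ is generated by $U_J$, central elements and the $K_i^{\pm1}$, and
the $K_i$ are scalar on the $U_J$-weight spaces. Since $\Delta_J$ preserves $U_J$,
twisting does not change the action of $U_J$ on tensor products. Hence $L^\pm$ is a
scalar multiple of $\oR$. By (L3) and \eqref{eq-lw}, both scalars are expansions of
$$\zeta=\prod_{k,s,l,s'}\Big(\frac{q^{s'}x-q^{b_{kl}+s}z}
{q^{b_{kl}+s'}x-q^sz}\Big)^{n_{k,s}n'_{l,s'}}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem-poles}
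Let $E=E'=E(\bn)$. The poles of $\oR^{\pm1}$ lie in $q^\ZZ$. On the subspace of
depth $p$, the poles at $x/z=q$ and $x/z=q^{-1}$ have order at most $c_1p\|\bn\|$,
where $c_1>0$ depends only on $\mathfrak g$.
\end{lemma}

\begin{proof}
Take the tensor product $T$ of (F2) in the order of increasing $s$, and group its
factors into blocks with equal $s$. Each block has at most $H=c_0\|\bn\|$ factors.
The matrix $\oR$ is induced on a subquotient by the map
$T(z)\otimes T(x)\to T(x)\otimes T(z)$ which is the product of the normalized
$R$-matrices of all pairs of factors. This gives the first claim, and it suffices
to bound the poles of this product and of its inverse.

We may perform the crossings of the block $s$ of $T(z)$ with the block $s'$ of
$T(x)$ in the order of increasing $s'-s$. Crossings with the same value of $s'-s$
involve disjoint blocks. Together they form a product of at most $2H$ layers, where
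a layer is a tensor product of elementary $R$-matrices on disjoint pairs of
factors. An elementary $R$-matrix preserves the depth of its pair, and it is the
flip in depth zero. In total depth $p$ at most $p$ pairs have positive depth. So a
layer and its inverse have poles of order at most a constant times $p$. Finally, by
(F3) only a bounded number of values of $s'-s$ give a pole at $x/z=q^{\pm1}$.
\end{proof}

\section{Generalized Imaginary Verma modules}

\subsection{Imaginary induction functor}

Let $\cF=M(\kk)=\bigoplus_n\cF_n$ be induced from the trivial module. It has
central charge $1$ and equals $U^-/\sum_{j,r}U^-x^-_{j,r}$. We first prove a tensor
identity.

\begin{lemma}\label{lem-tensor}
There is a natural isomorphism of modules $\theta\colon M(V)\to V\otimes\cF$ which
preserves degrees and takes $x^-_{i,s}$ to $1\otimes x^-_{i,s}$. In particular, $M$
is exact. For $V=\Ul$, where $M(V)=\oP$, we have
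$\theta^{-1}(1\otimes\cF)\subset\dot U^-$.
\end{lemma}

\begin{proof}
Compose the $U$-homomorphism $M(V)\to M(V)\otimes\cF$, $v\mapsto v\otimes1$, with
the projection of the first factor onto $V$. Since
$\Delta(\oP)\subset\oP\otimes U$, we get a $\oP$-homomorphism $\theta$. On its
target $\Ul$ acts through $\Delta_J$, and $x^-_{i,s}$ acts as $1\otimes x^-_{i,s}$
by \eqref{eq-Dx}.

Let $G_p\subset M(V)$ be spanned by the vectors $yv$, where $y$ is a word of length
at most $p$ in the $x^-_{l,r}$. Write $\bar y$ for the image of $y$ in $\cF$, and
$\cF^{(p)}$ for the subspace of depth $p$. The rule $v\otimes\bar y\mapsto yv$
defines a surjection $V\otimes\cF^{(p)}\to G_p/G_{p-1}$. By \eqref{eq-Dx}, for a
word of length $p$ we have $\theta(yv)\equiv v\otimes\bar y$ modulo terms of
smaller depth in $\cF$. Thus $\theta$ is bijective on associated graded spaces, and
hence bijective.

For $V=\Ul$, formula \eqref{eq-Dx} shows that $\theta$ maps $\dot U^-$ into
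$U_J^-[C^{\pm1}]\otimes\cF$. The same induction on the depth shows that this map is
onto.
\end{proof}

We identify $M(V)$ with $V\otimes\cF$ from now on.

\begin{lemma}\label{lem-univ}
Let $n>0$ and let $N\subset\cF_n$ be a submodule. Suppose that $V\otimes N$ is
killed by all $e_i$, $i\notin J$, for every module $V$. Then $N=0$.
\end{lemma}

\begin{proof}
Otherwise $N$ contains a vector $y\ne0$ of some weight $-\nu<0$ which is killed by
all $e_j$. Take $V=\Ul$ and $Y=\theta^{-1}(1\otimes y)\in\dot U^-$. The image of
$e_iY$ in $M(\Ul)=\oP$ is $[e_i,Y]$, so $[e_i,Y]=0$. For $j\in J$ we have
$\theta(e_jY)=e_j\otimes y=\theta(Ye_j)$, because $\theta$ commutes with right
multiplication. Thus $Y$ commutes with $e_k$ for all $k\in I$.

Choose $k\in I$ with $(\nu,\alpha_k)>0$. Let $v$ be a lowest weight vector for
$U_q(\mathfrak g)$ in an integrable $U$-module, and let $-m$ be its
$\alpha_k^\vee$-weight. Then $e_k^{m+1}Yv=Ye_k^{m+1}v=0$. The
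$\alpha_k^\vee$-weight of $Yv$ is at most $-m-1$, and $e_k^{m+1}$ is injective on
such weight spaces. Hence $Yv=0$. These vectors $v$ generate the module under the
$e_l$, $l\in I$, so $Y$ kills every integrable $U$-module. By
\cite[Proposition 3.5.4]{Lu} this implies $Y=0$, a contradiction.
\end{proof}

\subsection{Reduction to degree one}

The matrix $([ra_{kl}]_{q_k})$ is invertible. So for $r\ne0$ there is a linear
combination $a_r$ of the $h_{l,r}$ such that, for $C=1$, it commutes with $\Ul$ and
$[a_r,x^-_{i,s}]=x^-_{i,s+r}$ for all $i\notin J$. Let $z$ be the action of $a_1$ on
$\cF_1$. Then $a_r$ acts as $z^r$, and
$$\cF_1=\bigoplus_{i\notin J}E_i[z^{\pm1}],\qquad \bar x^-_{i,s}=z^s\omega_i,$$
where $E_i$ is generated by a vector $\omega_i$ of highest $\ell$-weight $\be_i$. By
the Serre relations $E_i$ is a quotient of a local Weyl module, so it is
finite-dimensional \cite{CP}. We write $L^\pm_{V,\cF_1}$ for
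$\bigoplus_iL^\pm_{V,E_i}$, and $\tau_i$ for the coefficient of $\omega_i$.

By Lemma \ref{lem-tensor},
$\cF_{n-1}\otimes\cF_1=\oP_1\otimes_{\Ul}\cF_{n-1}$, and this module maps onto
$\cF_n$. Iterating, we obtain surjective homomorphisms
$$\mu\colon\cF_1^{\otimes n}\to\cF_n,\qquad
\mu(y\otimes z^s\omega_i)=x^-_{i,s}\mu(y).$$
Define homomorphisms
$V\otimes\cF_1^{\otimes n}\to\bigoplus_i(E_i\otimes V\otimes\cF_{n-1})((z^{\mp1}))$
by
$$\partial_V^\pm=(1\otimes1\otimes\mu)\sum_{m=1}^n
L^\pm_{V\otimes\cF_1^{\otimes(m-1)},\,\cF_1}\otimes1 .$$
They are analogues of the usual braided derivations. By (L2),
\begin{equation}\label{eq-factor}
\partial_V^\pm=(L^\pm_{V,\cF_1}\otimes1)(1\otimes\partial_\kk^\pm).
\end{equation}

\begin{lemma}\label{lem-der}
On $V\otimes\cF_1^{\otimes n}$ we have
\begin{equation}\label{eq-der}
(q_i-q_i^{-1})\,x_i^+(z)\circ(1\otimes\mu)=\tau_i\circ(\partial_V^+-\partial_V^-).
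\end{equation}
The modules $E_i$ are irreducible. A vector $(1\otimes\mu)y$ is singular if and only
if $\partial_V^+y=\partial_V^-y$.
\end{lemma}

\begin{proof}
We prove \eqref{eq-der} by induction on $n$, the case $n=0$ being trivial. Both
sides commute with $U_J^-$, so it suffices to evaluate them on
$y\otimes z^s\omega_{i'}$ with $y\in V\otimes\cF_1^{\otimes(n-1)}$. Put
$\bar y=(1\otimes\mu)y$. By the induction hypothesis, the summands with $m<n$
contribute $(q_i-q_i^{-1})x^-_{i',s}x_i^+(z)\bar y$ to the right-hand side. By (L1),
(L3) and \eqref{eq-xx}, the summand $m=n$ contributes
$(q_i-q_i^{-1})[x_i^+(z),x^-_{i',s}]\bar y$. The sum of these is the left-hand side.

A proper submodule $E'\subset E_i$ has no component along $\omega_i$. By
\eqref{eq-der} for $n=1$ and the naturality of $L^\pm$, the space
$V\otimes E'[z^{\pm1}]$ is killed by all $e_{i'}$, $i'\notin J$, for every $V$. Lemma
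\ref{lem-univ} gives $E'=0$.

The kernel of $\partial_V^+-\partial_V^-$ is a submodule, so its image consists of
singular vectors by \eqref{eq-der}. Conversely, the preimage of the singular vectors
is a submodule on which every $\tau_i(\partial_V^+-\partial_V^-)$ vanishes. Lemma
\ref{lem-supp} and the irreducibility of the $E_i$ show that
$\partial_V^+-\partial_V^-$ vanishes on it.
\end{proof}

In particular $E_i=E(\be_i)$. The singular vectors of $M_1(V)=V\otimes\cF_1$ form
the kernel of $L^+-L^-$.

We will need modules over fields $\FF\supset\kk$. Let $W$ be such a module, of
central charge $\gamma$. We write $W\otimes E(z)$ for
$E$ tensored with $W\otimes_\FF\FF(z)$, and we embed it in both spaces
$(W\otimes E)((z^{\mp1}))$ by expansion. We call an $\FF(z)$-subspace
$S\subset W\otimes E(z)$ \emph{stable} if $L^+S$ and $L^-S$ consist of expansions
of rational vectors and
$$L^+S=L^-S\quad\text{in }E(z)\otimes W.$$

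\begin{proposition}\label{prop-red}
Let $V$ have central charge $\gamma$, and suppose that $M_n(V)$ contains a nonzero
singular vector for some $n>0$. Then $V\otimes E_i(z)$ contains a nonzero stable
subspace for some $i\notin J$. If $\gamma^2=1$, then $M_1(V)$ contains a nonzero
singular vector.
\end{proposition}

\begin{proof}
Let $z_1,\dots,z_{n-1}$ be the variables of $\cF_1^{\otimes(n-1)}$. On this module
$a_r$ acts as $z_1^r+\dots+z_{n-1}^r$. Indeed, both operators are endomorphisms, and
by \eqref{eq-Dh} and induction they agree on the generators $y\otimes z^s\omega_i$.
Hence the action of symmetric Laurent polynomials in the $z_m$ descends through
$\mu$ to $\cF_{n-1}$.

Let $D$ be a common denominator of the $R$-matrices of all pairs $(E_i,E_{i'})$, with
$D(0)\ne0$. Put $p(z)=\prod_{m=1}^{n-1}D(z/z_m)$. This is a polynomial in $z$ whose
coefficients act on $\cF_{n-1}$, and its two extreme coefficients are invertible. By
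(L2) and Lemma \ref{lem-R},
$$p(z)\partial_\kk^+=p(z)\partial_\kk^-,$$
and this map takes values in Laurent polynomials. So $\partial_\kk^+$ and
$\partial_\kk^-$ have the same kernel $N$. By \eqref{eq-factor} and \eqref{eq-der},
Lemma \ref{lem-univ} applies to $\mu(N)$. Thus $\mu(N)=0$.

Write the singular vector as $(1\otimes\mu)y$, and put
$$u=\partial_V^+y=\partial_V^-y,\qquad w=p(z)(1\otimes\partial_\kk^\pm)y.$$
The series $u$ is bounded in both directions, so both $u$ and $w$ are Laurent
polynomials. We have $w\ne0$, since $y\notin V\otimes N$. By \eqref{eq-factor} and
(L1),
\begin{equation}\label{eq-wu}
(L^\pm_{V,\cF_1}\otimes1)\,w=p(\gamma^{\mp1}z)\,u.
\end{equation}
If $\gamma^2=1$, the two right-hand sides coincide. Applying a suitable functional on
$\cF_{n-1}$ to $w$ gives a nonzero vector in the kernel of $L^+-L^-$.

For general $\gamma$, let $S(w)$ be the $\kk(z)$-span of the vectors obtained from
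$w$ by applying all functionals on $\cF_{n-1}$. Define $S(u)$ in the same way. Such a
span does not change when an injective operator is applied to the factor
$\cF_{n-1}\otimes\kk(z)$. Hence \eqref{eq-wu} gives $L^+S(w)=S(u)=L^-S(w)$. Some
projection of $S(w)$ to a summand $V\otimes E_i(z)$ is nonzero, and it is stable.
\end{proof}

\subsection{Irreducibility at central charge zero}

If $M(V)$ has no nonzero singular vectors of positive degree, then
\begin{equation}\label{eq-meet}
\text{every nonzero $U$-submodule of $M(V)$ meets $V$.}
\end{equation}
Indeed, let $n$ be the largest degree occurring in a nonzero vector. Applying $n$
suitable elements of $P_{-1}$ takes this vector to a nonzero element of $V$.

\begin{proof}[Proof of Theorem \ref{thm-2}]
A nonzero vector in the kernel of $L^+-L^-$ is singular of degree one, so it
generates a proper submodule. If there is no such vector, then Proposition
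\ref{prop-red} shows that \eqref{eq-meet} holds. Since $V$ is irreducible and
generates $M(V)$, the module $M(V)$ is irreducible.
\end{proof}

Let $\Psi=(\Psi_k^\pm(z))_{k\in I}$ be any character of $U^0$ with $C=1$. Call $k$
\emph{rational} if $\Psi_k^+$ and $\Psi_k^-$ are expansions of one rational function.
Equivalently, $\Psi_k^+-\Psi_k^-$ is killed by a nonzero Laurent polynomial. This is
the analogue of the exp-polynomial condition of \cite{BZ}. The irreducible
$U$-module $L(\Psi)$ of highest $\ell$-weight $\Psi$ has finite weight multiplicities
exactly when all $k$ are rational \cite{MY}. In that case the $\psi_k^\pm(z)$ act on
each weight space as expansions of one rational operator.

\begin{corollary}\label{cor-hw}
Let $J$ be the set of rational indices, and let $V$ be the irreducible $\Ul$-module
of highest $\ell$-weight $\Psi$. Then $V$ has finite weight multiplicities and
$L(\Psi)\simeq M(V)$. The Verma module of highest $\ell$-weight $\Psi$ is irreducible
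if and only if no index is rational.
\end{corollary}

\begin{proof}
Let $\Psi'$ be obtained from $\Psi$ by replacing each $\Psi_i^\pm$, $i\notin J$, by
$1$. Then $V$ is a twist of the degree zero part of $L(\Psi')$, so it has finite
weight multiplicities. Let $w\in V\otimes E_i[z^{\pm1}]$. By (L3) and the
$U_J^-$-linearity of $\tau_iL^\pm$, we have $\tau_iL^\pm w=\Psi_i^\pm g^\pm$, where
$g^\pm$ are expansions of one rational $V$-valued function $g$. If $L^+w=L^-w$, then
$g=0$, because $i$ is not rational. Thus $\tau_iL^+$ vanishes on the submodule
$\ker(L^+-L^-)$. By Lemma \ref{lem-supp} so does $L^+$, and the kernel is zero.
Theorem \ref{thm-2} shows that $M(V)$ is irreducible.

For the last claim it remains to treat a rational index $k$. If $p(z)$ kills
$\Psi_k^+-\Psi_k^-$, then $v\otimes p(z)\omega_k$ is a singular vector of the Verma
module, where $v$ is its highest vector.
\end{proof}

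\section{Irreducibility at nonzero central charge}

Throughout this section $\gamma^2\ne1$. Call $\bn$ \emph{exceptional} if
$W\otimes E(\bn)(z)$ contains a nonzero stable subspace for some field
$\FF\supset\kk$ and some module $W$ over $\FF$ of central charge $\gamma$. Rescaling
$z$ shows that $\bn$ is exceptional if and only if $t\bn$ is. The following is the
key step towards Theorem \ref{thm-1}.

\begin{theorem}\label{thm-key}
No $\be_i$, $i\notin J$, is exceptional.
\end{theorem}

\subsection{Stable subspaces}

Fix $E=E(\bn)$. Sums of stable subspaces are stable, and so are their images under
elements of $\Ul$. Hence $W\otimes E(x)$ has a largest stable subspace $\St_x(W)$,
which is a submodule. It carries the bijection $\sigma=(L^+)^{-1}L^-$. We record three
properties.
\begin{enumerate}
\item[(S1)] A homomorphism $W\to W'$ maps $\St_x(W)$ to $\St_x(W')$ and commutes with
$\sigma$. This also holds if it is only semilinear for a $\kk$-automorphism of $\FF$.
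In particular $\St_x$ commutes with finite direct sums. For a submodule $W'\subset W$
we have $\St_x(W')=\St_x(W)\cap(W'\otimes E(x))$, since $L^\pm$ and their inverses
preserve $W'$. Stable subspaces remain stable under extension of $\FF$.
\end{enumerate}
Suppose now that $\FF$ contains a variable $z$, so that $E(z)$ gives a module over
$\FF$. By (L2) and Lemma \ref{lem-R},
\begin{equation}\label{eq-LR}
L^\pm_{W\otimes E(z),E}=(L^\pm_{W,E}\otimes1)(1\otimes R),\qquad
L^\pm_{E(z)\otimes W,E}=(R\otimes1)(1\otimes L^\pm_{W,E}),
\end{equation}
with the same rational matrix $R$ for both signs. This gives the other two
properties.
\begin{enumerate}
\item[(S2)] The map $1\otimes R$ identifies $\St_x(W\otimes E(z))$ with
$\St_x(W)\otimes E(z)$, and $\sigma$ with $\sigma\otimes1$.
\item[(S3)] $\St_x(E(z)\otimes W)=E(z)\otimes\St_x(W)$, and $\sigma$ acts on it as
$1\otimes\sigma$.
\end{enumerate}

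\begin{lemma}\label{lem-two}
If $\bn$ is exceptional, then $\St_x(\St_z(V))\ne0$ for some module $V$ of central
charge $\gamma$ over some field $\FF$. Here $\St_z(V)$ is regarded as a module over
$\FF(z)$.
\end{lemma}

\begin{proof}
Choose $V$ with $\St_z(V)\ne0$, and let $d=\dim E$. Put $\FF_m=\FF(z_1,\dots,z_m)$ and
$$X_m=V\otimes E(z_1)\otimes\dots\otimes E(z_m),$$
a module over $\FF_m$. For $a\le m$ consider
$\St_{z_a}(V)\otimes\bigotimes_{b\ne a}E(z_b)$, with scalars extended to $\FF_m$. Move
the factor $E(z_a)$ to its place by inverse $R$-matrices, and call the resulting
submodule $Y_{a,m}\subset X_m$. Then $Y_{a,m+1}=Y_{a,m}\otimes E(z_{m+1})$ for
$a\le m$. By (S2), $Y_{m+1,m+1}\subset\St_{z_{m+1}}(X_m)$.

Take a finite-dimensional subspace $V_0\subset V$ such that $V_0\otimes E(z)$ meets
$\St_z(V)$. The $R$-matrices do not act on $V$. So each $Y_{a,m}$ meets
$V_0\otimes E^{\otimes m}\otimes\FF_m$ in a subspace of dimension at least $d^{m-1}$.
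Therefore the sum $\sum_aY_{a,m}$ is not direct when $m>d\dim V_0$.

Let $m+1$ be the first index for which the sum is not direct. Then $Y_{m+1,m+1}$ meets
$(\bigoplus_aY_{a,m})\otimes E(z_{m+1})$. By (S1), $\St_{z_{m+1}}(Y_{a,m})\ne0$ for
some $a$. By (S2) we can remove the factors $E(z_b)$, which gives
$\St_{z_{m+1}}(\St_{z_a}(V)\otimes_{\FF(z_a)}\FF_m)\ne0$. It remains to extend the
scalars of $V$ by the variables $z_b$ with $b\le m$, $b\neq a$.
\end{proof}

\subsection{Poles of $R$-matrices}

Fix an exceptional $\bn$ and a module $V$ as in Lemma \ref{lem-two}. Put
$$W=\St_z(V),\qquad \cK=\St_x(W)\subset V\otimes E(z)\otimes E(x).$$
Write $L_z^\pm$ and $L_x^\pm$ for $L^\pm_{V,E}$ in the variables $z$ and $x$, extended
by the identity to the other tensor factor. We also write $R$ for $1\otimes R$. For
$a\in\kk^\times$, let $o_a(\xi)$ be the order of vanishing of a rational vector $\xi$
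along the line $x=az$.

\begin{lemma}\label{lem-order}
If $\xi$ and $L_x^\pm\xi$ are rational in $z$ and $x$, then
$o_{\gamma^{\pm1}a}(L_x^\pm\xi)=o_a(\xi)$. If $\xi$ and $L_z^\pm\xi$ are rational, then
$o_{\gamma^{\mp1}a}(L_z^\pm\xi)=o_a(\xi)$.
\end{lemma}

\begin{proof}
We prove the first claim; the second is symmetric. By (L1), multiplying $\xi$ by a
polynomial changes both sides equally. So we may assume that $\xi$ and $L_x^\pm\xi$ are
Laurent polynomials. Suppose that $\xi=(x-az)\xi'$ with $\xi'$ a Laurent polynomial. The
series $\eta=L_x^\pm\xi'$ involves only finitely many powers of $z$, and
$(\gamma^{\mp1}x-az)\eta$ is a Laurent polynomial. Thus, far enough along the series,
consecutive coefficients of $\eta$ in $x$ differ by a factor $cz^{\pm1}$ with $c\ne0$.
These coefficients must vanish, so $\eta$ is a Laurent polynomial. Repeating this gives
one inequality. The same argument for the inverse operator gives the other.
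\end{proof}

The next statement is the only place where we use $\gamma^2\ne1$.

\begin{proposition}\label{prop-iso}
For all $\xi\in\cK$ and $a\in\kk^\times$ we have $o_a(R\xi)=o_a(\xi)$.
\end{proposition}

\begin{proof}
Let $\xi\neq0$, and put $\sigma_V=(L_x^+)^{-1}L_x^-$. By Lemma \ref{lem-order},
$o_{a\gamma^{-2}}(\sigma_V\eta)=o_a(\eta)$ for every $\eta$ in $\St_x(V\otimes\FF(z))$,
also in the presence of an extra tensor factor.

We compute the operator $\sigma$ of $\cK$ in two ways. First, (S2) gives
$R\sigma\xi=\sigma_VR\xi$. Hence
$$o_{a\gamma^{-2}}(R\sigma\xi)=o_a(R\xi).$$
Second, $L_z^+$ is a semilinear homomorphism $W\to E(z)\otimes V$. By (S1) and (S3),
$L_z^+\sigma\xi=\sigma_VL_z^+\xi$. Applying Lemma \ref{lem-order} to $L_z^+$ on both
sides gives
$$o_{a\gamma^{-2}}(\sigma\xi)=o_a(\xi).$$
So $o_a(R\xi)-o_a(\xi)$ does not change when $(a,\xi)$ is replaced by
$(a\gamma^{-2N},\sigma^N\xi)$.

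By Lemmas \ref{lem-R} and \ref{lem-poles}, the poles of $R^{\pm1}$ form a finite subset
of $q^\ZZ$. We claim that $a\gamma^{-2N}$ lies outside this subset for some $N\ge0$. If
$\gamma^2$ is a nontrivial power of $q$, take $N$ large. Otherwise one of $N=0,1$ will
do. At such a point $R$ is regular and invertible, so the difference is zero.
\end{proof}

Let $a=q^s$ and $E^a=E(t^s\bn)$. Denote by $\cK_a\subset V\otimes(E\otimes E^a)(z)$ the
space of restrictions to $x=az$ of the vectors $\xi\in\cK$ with $o_a(\xi)\ge0$. It is a
nonzero submodule.

\begin{lemma}\label{lem-fibre}
The subspace $\cK_a$ is stable.
\end{lemma}

\begin{proof}
Put $W'=L_z^+W=L_z^-W$. By (S1), both maps $L_z^\pm$ take $\cK$ bijectively onto
$\St_x(W')$. By \eqref{eq-LR}, both maps $L_x^\pm$ take $\St_x(W')$ onto one space
$\cK'$ of rational vectors. The composites $L_x^\pm L_z^\pm\colon\cK\to\cK'$ preserve
$o_a$, by Lemma \ref{lem-order}. They therefore induce surjections from $\cK_a$ onto
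the space of restrictions of $\cK'$.

These surjections are $L^\pm_{V,E\otimes E^a}$. To see this, multiply $\xi$ by a
polynomial not vanishing on the line, so that $\xi$, $L_z^\pm\xi$ and
$L_x^\pm L_z^\pm\xi$ become Laurent polynomials. This is possible by Lemma
\ref{lem-order}. The two operators are now given by power series in $z^{\mp1}$ and
$x^{\mp1}$. We may therefore substitute $x=az$ in them, and (L2) applies.
\end{proof}

Let $\varphi(\bn)$ be the coefficient of $t$ in \eqref{eq-Phi} for $\bn'=\bn$. It is a
quadratic form in $\bn$. Its role is similar to that of the invariants of $R$-matrices
in \cite{KKOP}.

\begin{proposition}\label{prop-step}
Let $\bn$ be exceptional. There is $\bd$, supported on $J$ and with nonnegative
coefficients, such that $\bn'=(1+t)\bn+\bd$ is exceptional, all $\ell$-weights of
$E(\bn')$ occur in $E(\bn)\otimes E(t\bn)$, and
\begin{equation}\label{eq-step}
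|\varphi(\bn)|\le c_1\|\bn\|\,|\bd|.
\end{equation}
\end{proposition}

\begin{proof}
For equal arguments, the Laurent polynomial \eqref{eq-Phi} changes sign under
$t\mapsto t^{-1}$. So $\zeta$ has order $-|\varphi(\bn)|$ at one of the points
$a=q^{\pm1}$. Fix this $a$.

Let $\xi\in\cK$ with $o_a(\xi)\ge0$. Then $o_a(R\xi)\ge0$ by Proposition
\ref{prop-iso}, and $\xi=\zeta^{-1}\oR^{-1}(R\xi)$. By Lemma \ref{lem-poles}, the
component of $\xi$ of depth $p$ in $E\otimes E$ has order at least
$|\varphi(\bn)|-c_1p\|\bn\|$. Hence $\cK_a$ has components only in the depths $p$ with
$c_1p\|\bn\|\ge|\varphi(\bn)|$.

By Lemma \ref{lem-supp}, the smallest subspace $E'\subset E\otimes E^a$ with
$\cK_a\subset V\otimes E'(z)$ is a submodule. All its weights have such depths. Let
$E''$ be an irreducible quotient of $E'$. The image of $\cK_a$ in $V\otimes E''(z)$ is
nonzero by the minimality of $E'$, and it is stable by Lemma \ref{lem-fibre}. By (F1),
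the highest $\ell$-weight of $E''$ is $(1+t^{\pm1})\bn+\bd$, where $|\bd|$ is its
depth. It is exceptional and satisfies \eqref{eq-step}. If $a=q^{-1}$, multiply it by
$t$.
\end{proof}

\begin{example}
Let $\mathfrak g=\mathfrak{sl}_2$ and $J=\emptyset$. Then $\bd=0$ at every step. If
$\be_1$ were exceptional, so would be $(1+t)\be_1$. But $\varphi((1+t)\be_1)=1$, which
contradicts \eqref{eq-step}. For general $J$ we need to iterate indefinitely.
\end{example}

\subsection{Irreducibility of generalized Imaginary Verma modules}

Now we prove Theorem \ref{thm-key}.

\begin{proof}[Proof of Theorem \ref{thm-key}]
Suppose that $\bn_0=\be_i$ is exceptional. Proposition \ref{prop-step} gives a sequence
$\bn_{m+1}=(1+t)\bn_m+\bd_m$. We write $A\lesssim B$ if $A\le cB$ with $c$ independent
of $m$.

By induction, all $\ell$-weights of $E(\bn_m)$ occur in
$\bigotimes_sE(t^s\be_i)^{\otimes\binom ms}$. Since $E_i$ has finitely many
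$\ell$-weights, we get
$$|\bn_m|\lesssim2^m,\qquad
\|\bn_m\|\lesssim\max_s\binom ms\lesssim2^m(m+1)^{-1/2}.$$
Put $\nu_m=2^{-m}\bn_m$ and $\eta_m=2^{-m-1}\bd_m$, so that
\begin{equation}\label{eq-rec}
\nu_{m+1}=\frac{1+t}2\,\nu_m+\eta_m.
\end{equation}
All coefficients are nonnegative. Thus $|\nu_{m+1}|=|\nu_m|+|\eta_m|$ and
$\|\eta_m\|\le\|\nu_{m+1}\|$. Together with \eqref{eq-step} this gives
\begin{equation}\label{eq-bounds}
\sum_m|\eta_m|<\infty,\qquad \|\eta_m\|\lesssim(m+1)^{-1/2},\qquad
|\varphi(\nu_m)|\lesssim(m+1)^{-1/2}|\eta_m|.
\end{equation}

We now bound $\varphi(\nu_m)$ from below. Regard $\nu=\nu_m$ as a vector-valued function
of $t=e^{\sqrt{-1}\vartheta}$, with components $\nu^k$, $k\in I$. By \eqref{eq-Phi},
$$\varphi(\nu)=\frac1\pi\int_{-\pi}^{\pi}\sum_{k,l}
\sin\vartheta\,\sin(b_{kl}\vartheta)\,\nu^k\,\overline{\nu^l}\,d\vartheta.$$
The matrix $(b_{kl})$ is positive definite. So there are $\vartheta_0\in(0,\pi)$ and
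$c>0$ such that the integrand is at least $c\,\vartheta^2\sum_k|\nu^k|^2$ for
$|\vartheta|\le\vartheta_0$. The $\bd_m$ are supported on $J$, so the $i$-th component
of $\nu_m$ is $((1+t)/2)^m$. Moreover,
$$(m+1)^{-3/2}\lesssim\int_{-\vartheta_0}^{\vartheta_0}
\vartheta^2\cos^{2m}(\vartheta/2)\,d\vartheta.$$
Let $N(\cdot)$ denote the $L^2$-norm on the remaining arc
$\vartheta_0\le|\vartheta|\le\pi$. We obtain
\begin{equation}\label{eq-low}
(m+1)^{-3/2}\lesssim|\varphi(\nu_m)|+N(\nu_m)^2.
\end{equation}

On that arc $|1+t|/2\le\rho$, where $\rho=\cos(\vartheta_0/2)<1$. By \eqref{eq-rec},
$$N(\nu_m)\lesssim\rho^m+\sum_{r<m}\rho^{m-r}N(\eta_r).$$
Parseval's identity and \eqref{eq-bounds} give
$N(\eta_r)^2\le2\pi\|\eta_r\|\,|\eta_r|\lesssim(r+1)^{-1/2}|\eta_r|$. We square the
estimate for $N(\nu_m)$, apply the Cauchy--Schwarz inequality, and substitute the result
and \eqref{eq-bounds} into \eqref{eq-low}. After multiplying by $(m+1)^{1/2}$ we get
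$$\frac1{m+1}\lesssim(m+1)^{1/2}\rho^m
+\sum_{r\le m}\rho^{m-r}\Big(\frac{m+1}{r+1}\Big)^{1/2}|\eta_r|.$$
Since $(m+1)/(r+1)\le m-r+1$, the sum of the right-hand sides over all $m$ is at most
$$\Big(\sum_{s\ge0}(s+1)^{1/2}\rho^s\Big)\Big(1+\sum_r|\eta_r|\Big)<\infty.$$
The sum of the left-hand sides diverges. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
By Proposition \ref{prop-red} and Theorem \ref{thm-key}, the singular vectors of $M(V)$
are exactly the elements of $V$. This holds for every module of central charge
$\gamma$, and so does \eqref{eq-meet}.

Let $X\subset M(V)$ be a $U$-submodule and put $V'=X\cap V$. Since $M$ is exact,
$M(V')\subset X$, and $X/M(V')$ is a submodule of $M(V/V')$. It does not meet $V/V'$,
so it is zero by \eqref{eq-meet}. Thus $X=M(V')$. Conversely, $M(V')\cap V=V'$ for every
submodule $V'\subset V$. This proves the bijection.

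Finally, a $U$-homomorphism $M(V_1)\to M(V_2)$ is the same as a $\Ul$-homomorphism from
$V_1$ to the singular vectors of $M(V_2)$, that is, to $V_2$. Hence $M$ is fully
faithful.
\end{proof}

\begin{corollary}\label{cor-final}
Let $\gamma^2\ne1$. The functor $M$ gives a bijection between the isomorphism classes
of irreducible $\Ul$-modules of central charge $\gamma$ and those of irreducible
$U$-modules of central charge $\gamma$ that have a nonzero singular vector. This
statement and Theorem \ref{thm-1} remain true if the derivation $D^{\pm1}$ is adjoined
to $U$ and $\Ul$. They also hold over any field containing $\mathbb Q(q)$.
\end{corollary}

\begin{proof}
Let $X$ be an irreducible $U$-module whose space $V$ of singular vectors is nonzero.
The natural map $M(V)\to X$ is onto, and it is injective by \eqref{eq-meet}. So
$X\simeq M(V)$, and $V$ is irreducible by Theorem \ref{thm-1}.

This argument and the proof of Theorem \ref{thm-1} use only the exactness of $M$ and
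the absence of singular vectors of positive degree. Adjoining the derivation does not
change $M(V)$ as a $U$-module. Over a smaller field, both properties follow by extending
scalars to the algebraic closure.
\end{proof}

\end{document}
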